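\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\Db{\mathbf{D}^{\mathrm{b}}}
\newcommand\HH{\mathrm{H}}
\newcommand\NN{\mathrm{N}}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\OO{\mathcal{O}}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\End{End}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\NS{NS}
\DeclareMathOperator\RHom{\mathbf{R}Hom}

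\title{Spectral radii of autoequivalences of derived categories of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The spectral radius of an automorphism on the cohomology of a smooth complex
  projective variety is always attained on algebraic classes. We determine in
  which dimensions the same holds for autoequivalences of the derived category.
  In dimension at most three, the spectral radii on cohomology and on the
  numerical Grothendieck group coincide. In every higher dimension there is a
  simply connected Calabi--Yau variety with a numerically trivial
  autoequivalence whose action on cohomology grows exponentially.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}
Let $X$ be a smooth connected projective variety over $\CC$. An autoequivalence
$\Phi$ of its bounded derived category $\Db(X)$ induces an automorphism
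$\Phi^\HH$ of $\HH^*(X,\QQ)$ and an automorphism $\Phi^\NN$ of the numerical
Grothendieck group $\NN(X)$. Since $\NN(X)_\QQ$ is a subquotient of the
cohomology, their spectral radii satisfy
\begin{equation}
  \label{equation:inequality}
  \rho(\Phi^\NN)\leq\rho(\Phi^\HH).
\end{equation}
If $\Phi$ comes from an automorphism of $X$ then equality holds, by the
positivity of ample classes (see for instance \cite{dinh}). Esnault and Srinivas
proved the $\ell$-adic analogue for automorphisms of surfaces
\cite{esnault-srinivas}.

Whether equality holds for all autoequivalences matters for the categorical
entropy of Dimitrov--Haiden--Katzarkov--Kontsevich \cite{dhkk}, because both
sides of \eqref{equation:inequality} are used as its linear counterpart. The
Gromov--Yomdin type formula proposed by Kikuta and Takahashi
\cite{kikuta-takahashi} uses the action on Hochschild homology, which is the
right-hand side. The lower bound of Kikuta--Shiraishi--Takahashi \cite{kst} uses
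the left-hand side. Fan and Ouchi showed that the entropy can be larger than
predicted \cite{fan,ouchi}, but their examples do not separate the two spectral
radii. As far as we know, it has remained open whether they can differ. The
answer depends on the dimension.

\begin{theorem}(see theorems \ref{theorem:threefolds} and
  \ref{theorem:counterexample} below)
  \label{theorem:main}
  \begin{enumerate}
    \item If $\dim X\leq3$, then $\rho(\Phi^\NN)=\rho(\Phi^\HH)$ for every
      autoequivalence $\Phi$ of $\Db(X)$.
    \item For every $n\geq4$ there are a simply connected Calabi--Yau variety
      $X$ of dimension $n$ and an autoequivalence $\Phi$ of $\Db(X)$ with
      $\Phi^\NN=\id$ and $\rho(\Phi^\HH)>1$.
  \end{enumerate}
\end{theorem}

The argument for automorphisms does not carry over, as an autoequivalence need
not preserve the grading, the cup product or the ample cone. It does preserve
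the Euler form, whose signature is governed by the Hodge--Riemann relations.
This was used for surfaces by Belmans and Raedschelders
\cite{belmans-raedschelders}, and in higher dimension by Antieau and Abuaf to
obtain derived invariants \cite{antieau,abuaf}. For us it controls the definite
part of the cohomology. To control the rest we also use the action of Hochschild
cohomology, and conjugate the hyperbolic part of $\Phi^\HH$ to a graded operator
which respects both structures. No classification of threefolds or of their
autoequivalences is needed.

Section \ref{section:preliminaries} recalls the structures on cohomology which
autoequivalences preserve. In section \ref{section:bounds} we prove the first
part of theorem \ref{theorem:main}, and show that equality also holds for
abelian and hyperk\"ahler varieties of any dimension. In section
\ref{section:constructions} we construct the examples, as commutators of two
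spherical twists, and list some remaining questions.

\section{Preliminaries}
\label{section:preliminaries}
Let $X$ be a smooth connected projective variety of dimension $n$ over $\CC$,
and let $h$ be an ample class. We write $\HH=\HH^*(X,\QQ)$ and
$\HH^k=\HH^k(X,\QQ)$, and $A\subset\HH$ for the span of the algebraic classes.

Every autoequivalence of $\Db(X)$ is a Fourier--Mukai functor \cite{orlov}. A
Fourier--Mukai functor acts on rational cohomology through the Mukai vector of
its kernel. This action is compatible with composition and additive in triangles
of kernels. It preserves the parity of the degree, algebraic classes, and each
of the spaces $\bigoplus_{p-q=k}\HH^{p,q}$; see \cite[\S5.2]{huybrechts}. The
last property says that $\Phi^\HH$ commutes with the \emph{Hodge circle}, in
which $z\in\mathrm{U}(1)$ acts on $\HH^{p,q}$ by $z^{p-q}$.

The group $\NN(X)$ is the quotient of $\mathrm{K}_0(X)$ by the radical of the
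Euler form. The Mukai vector identifies $\NN(X)_\QQ$ with $A$ modulo numerical
equivalence, compatibly with autoequivalences. If $n\leq3$, or if $X$ is an
abelian variety, then homological and numerical equivalence agree
\cite{lieberman}. In these cases $\NN(X)_\QQ=A$, and the intersection pairing on
$A$ is non-degenerate.

\begin{definition}
  For $v=\sum_kv_k$ with $v_k\in\HH^k_\CC$ put $v^\vee=\sum_k\mathrm{i}^kv_k$.
  We define
  \begin{equation}
    Q(v,v')=\int_Xv^\vee v'.
  \end{equation}
\end{definition}

This is the Euler form with the contribution of the canonical class removed.

\begin{lemma}
  \label{lemma:isometry}
  For every autoequivalence $\Phi$ the operator $\Phi^\HH$ preserves $Q$.

  \begin{proof}
    It preserves the Mukai pairing $Q(v,\mathrm{e}^{\mathrm{c}_1(X)/2}v')$
    \cite[proposition 5.44]{huybrechts}. Since $\Phi$ commutes with the Serre
    functor, $\Phi^\HH$ commutes with multiplication by
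    $\mathrm{e}^{-\mathrm{c}_1(X)}$. Taking logarithms, it commutes with
    multiplication by $\mathrm{c}_1(X)$.
  \end{proof}
\end{lemma}

A class in $\HH^q(X,\bigwedge^p\mathrm{T}_X)$ acts on $\HH_\CC$ by contraction
and cup product, sending $\HH^{a,b}$ to $\HH^{a-p,b+q}$. Let
\begin{equation}
  \mathcal{A}^k\subset\End(\HH_\CC)
\end{equation}
be the image of $\bigoplus_{p+q=k}\HH^q(X,\bigwedge^p\mathrm{T}_X)$. This
subspace is graded by cohomological degree, and its component of degree $k$
consists of the cup products with classes in $\HH^{0,k}$.

\begin{theorem}
  \label{theorem:hochschild}
  For every autoequivalence $\Phi$ and every $k$, conjugation by $\Phi^\HH$
  preserves $\mathcal{A}^k$.
\end{theorem}

This is a combination of known results. An equivalence preserves Hochschild
homology as a graded module over Hochschild cohomology. The Todd-twisted
Hochschild--Kostant--Rosenberg isomorphisms identify this module structure with
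the action above, as conjectured by C\u{a}ld\u{a}raru \cite{caldararu} and
proved by Calaque--Rossi--Van den Bergh \cite{crvdb}. They identify the action
of $\Phi$ on Hochschild homology with $\Phi^\HH$, by Macr\`i--Stellari
\cite{macri-stellari}. Taelman uses these results in the same way in
\cite{taelman}.

To construct autoequivalences we use the following generalisation of the twists
of Seidel and Thomas \cite{seidel-thomas}; see \cite{addington,anno-logvinenko}.

\begin{theorem}
  \label{theorem:spherical}
  Let $S\colon\Db(Z)\to\Db(X)$ be a Fourier--Mukai functor between smooth
  projective varieties, with left adjoint $L$ and right adjoint $R$. Assume that
  the cone $C$ of the unit $\id\to RS$ is an equivalence, and that $R\cong CL$.
  Then the cone $T$ of the counit $SR\to\id$ is an autoequivalence of $\Db(X)$.
\end{theorem}

\section{Bounding the action of autoequivalences on cohomology}
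\label{section:bounds}
Fix an autoequivalence $\Phi$ of $\Db(X)$. In section \ref{section:euler} we see
how far the Euler form goes on its own. In section \ref{section:graded} we bring
in Hochschild cohomology, and in section \ref{section:weights} we deduce the
bounds.

\subsection{The Euler form}
\label{section:euler}
When there are no holomorphic forms of low degree, the transcendental cohomology
of a threefold cannot contribute.

\begin{proposition}
  If $n=3$ and $\mathrm{h}^{1,0}=\mathrm{h}^{2,0}=0$, then $\HH=A\oplus\HH^3$
  and all eigenvalues of $\Phi^\HH$ on $\HH^3$ have absolute value $1$.

  \begin{proof}
    The decomposition follows from the Lefschetz theorems. As $\HH^3$ is the
    whole odd cohomology, $\Phi^\HH$ preserves each $\HH^{p,3-p}$. It is a real
    isometry of $Q$, so it preserves the sesquilinear form
    $\int_Xv\,\overline{v'}$ on that space. Since $\HH^3$ is primitive, a
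    multiple of this form is positive definite by the Hodge--Riemann relations.
  \end{proof}
\end{proposition}

\begin{example}
  Let $X=S\times E$, with $S$ a K3 surface and $E$ an elliptic curve, and let
  $T\subset\HH^2(S,\QQ)$ be the transcendental part. The autoequivalences of $E$
  act on $T\otimes\HH^{\mathrm{ev}}(E,\QQ)$ through $\mathrm{SL}_2(\ZZ)$. So in
  general there are large eigenvalues on transcendental classes, and we need to
  relate them to eigenvalues on $A$.
\end{example}

\subsection{Reduction to a graded operator}
\label{section:graded}
Let $T^k\subset\HH^k$ be the smallest rational Hodge substructure whose
complexification contains $\HH^{0,k}$. Thus $T^1=\HH^1$, and
$\HH^2=T^2+\NS(X)_\QQ$ by the Lefschetz theorem on $(1,1)$-classes. For
$k\leq n$ the classes in $T^k$ are primitive, because the primitive cohomology
is a Hodge substructure containing $\HH^{0,k}$.

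Similarly, let $\mathcal{W}^k\subset\End(\HH)$ be the smallest rational subspace
whose complexification contains $\mathcal{A}^k$ and is stable under conjugation
by the Hodge circle. Let $\delta(t)$ be the operator which acts on $\HH^k$ by
$t^{k-n}$.

\begin{lemma}
  \label{lemma:hull}
  The subspace $\mathcal{W}^k$ is stable under conjugation by $\Phi^\HH$ and by
  $\delta(t)$. Its component of degree $k$ consists of the cup products with
  classes in $T^k$.

  \begin{proof}
    The operators $\Phi^\HH$ and $\delta(t)$, for $t\in\QQ^\times$, are
    rational, commute with the Hodge circle, and normalise $\mathcal{A}^k$. For
    $\Phi^\HH$ the last property is theorem \ref{theorem:hochschild}. By
    minimality they normalise $\mathcal{W}^k$, which is therefore graded.

    The classes $a\in\HH^k$ whose cup product operator lies in $\mathcal{W}^k$
    form a Hodge substructure containing $\HH^{0,k}$, so they include $T^k$.
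    Conversely, if we replace the degree $k$ component of $\mathcal{W}^k$ by the
    cup products with $T^k$, we get a subspace which still has the defining
    properties. By minimality it equals $\mathcal{W}^k$.
  \end{proof}
\end{lemma}

The \emph{hyperbolic part} $g_\Phi$ of $\Phi^\HH$ is the operator which acts by
$\lvert\lambda\rvert$ on the generalised eigenspace for the eigenvalue
$\lambda$. It is real, and by the real Jordan decomposition it belongs to every
real algebraic group containing $\Phi^\HH$.

\begin{proposition}
  \label{proposition:graded}
  There is an operator $g\in\GL(\HH_\RR)$, diagonalisable with positive
  eigenvalues, such that:
  \begin{enumerate}
    \item $g$ preserves $A_\RR$, and it has the same eigenvalues as $g_\Phi$
      both on $\HH_\RR$ and on $A_\RR$;
    \item $g$ preserves every $\HH^{p,q}$ and the intersection pairing;
    \item if $g(1)=\mathrm{e}^\beta\cdot1$, then
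      $g(av)=\mathrm{e}^{-\beta}g(a)g(v)$ for all $a\in T^k_\CC$ and
      $v\in\HH_\CC$.
  \end{enumerate}

  \begin{proof}
    Let $G\subset\GL(\HH_\RR)$ be the real algebraic group of operators which
    commute with the Hodge circle, preserve $Q$ and $A_\RR$, and normalise every
    $\mathcal{W}^k_\RR$. By lemmas \ref{lemma:isometry} and \ref{lemma:hull} it
    contains $\Phi^\HH$, and hence $g_\Phi$. It also contains the split torus
    $\delta(\mathbb{G}_{\mathrm{m}})$, since $A$ is graded and $Q$ pairs $\HH^k$
    with $\HH^{2n-k}$.

    The operator $g_\Phi$ is diagonalisable over $\RR$, and its eigenvalues
    generate a torsion-free group. So the Zariski closure of the group it
    generates is a split torus in $G$. The maximal split tori of a real linear
    algebraic group are conjugate under its real points
    \cite[theorem 15.14]{borel}. Hence there is a $u\in G(\RR)$ for which
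    $g=ug_\Phi u^{-1}$ commutes with $\delta$.

    Property (1) holds because $u$ preserves $A_\RR$. As $g$ commutes with
    $\delta$ and with the Hodge circle, it preserves the bigrading. On
    $\HH^k\times\HH^{2n-k}$ the form $Q$ is a multiple of the intersection
    pairing, which gives (2).

    Finally, $g$ normalises the degree $k$ component of $\mathcal{W}^k_\CC$. By
    lemma \ref{lemma:hull}, for $a\in T^k_\CC$ there is therefore an
    $a'\in T^k_\CC$ with $g(av)=a'g(v)$ for all $v$. Taking $v=1$ gives
    $a'=\mathrm{e}^{-\beta}g(a)$.
  \end{proof}
\end{proposition}

The operator $g$ is not known to respect products of divisor classes or the
ample cone. The following lemma makes up for this. It is the principle of two
types \cite{dgms}, applied to the zeroth order terms in the K\"ahler identities
for Higgs bundles \cite{simpson}.

\begin{lemma}
  \label{lemma:two-types}
  Let $a\in\HH^{1,0}$ and $x\in\HH^k_\CC$. If $\overline{a}ax=0$, then
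  $ax\in a\overline{a}\,\HH^{k-1}_\CC$.

  \begin{proof}
    Choose a K\"ahler metric and identify $\HH_\CC$ with the space of harmonic
    forms. Let $D$ and $\overline{D}$ be cup product with $a$ and with
    $\overline{a}$, and let $\Lambda$ be the dual Lefschetz operator. The
    identities
    \begin{equation}
      [\Lambda,D]=-\mathrm{i}\overline{D}{}^*,\qquad
      [\Lambda,\overline{D}]=\mathrm{i}D^*
    \end{equation}
    hold pointwise for the wedge product operators on forms, as they are the
    symbols of the K\"ahler identities. They descend to $\HH_\CC$, because
    $\Lambda$ commutes with the orthogonal projection onto harmonic forms.

    Applying $[\Lambda,-]$ to $D^2=0$ shows that $D$ anticommutes with
    $\overline{D}{}^*$. Applying it to $D\overline{D}+\overline{D}D=0$ shows
    that
    \begin{equation}
      \Delta\coloneqq DD^*+D^*D
      =\overline{D}\,\overline{D}{}^*+\overline{D}{}^*\overline{D}.
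    \end{equation}
    So $\Delta$ commutes with $D$, $\overline{D}$ and their adjoints. The same
    is true of the operator $P$ which vanishes on $\ker\Delta$ and inverts
    $\Delta$ on $(\ker\Delta)^\perp$. The class $Dx$ is orthogonal to
    $\ker\Delta$ and is killed by $\overline{D}$. Hence
    \begin{equation*}
      Dx=P\,\overline{D}\,\overline{D}{}^*Dx
      =D\overline{D}\,(P\overline{D}{}^*x).\qedhere
    \end{equation*}
  \end{proof}
\end{lemma}

\subsection{Bounds on the weights}
\label{section:weights}
Let $g$ be as in proposition \ref{proposition:graded}. The \emph{weight} $w(v)$
of an eigenvector $v\in\HH_\CC$ is the logarithm of its eigenvalue. We have
$w(\overline{v})=w(v)$, and $w(v)+w(v')=0$ whenever $\int_Xvv'\neq0$. If
$a\in T^k_\CC$ and $v$ are eigenvectors with $av\neq0$, then $av$ is an
eigenvector and
\begin{equation}
  \label{equation:additivity}
  w(av)=w(a)+w(v)-\beta.
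\end{equation}
Put $r=\log\rho(\Phi^\NN)$. Equality in \eqref{equation:inequality} follows once
all weights lie in $[-r,r]$. We will obtain this by writing each weight as the
average of two weights for which it is already known.

\begin{lemma}
  \label{lemma:forms}
  Assume that homological and numerical equivalence agree on $X$.
  \begin{enumerate}
    \item The weights on $A_\CC$ lie in $[-r,r]$. So does the weight of every
      eigenvector $v$ with $\int_Xvh^j\neq0$ for some $j$.
    \item The weights on $T^k_\CC$ lie in $[-r,r]$.
  \end{enumerate}

  \begin{proof}
    The largest weight on $A_\CC$ is $r$. The set of these weights is symmetric,
    because the intersection pairing on $A$ is non-degenerate. If
    $\int_Xvh^j\neq0$, then $v$ pairs non-trivially with one of the eigenvectors
    in $A_\CC$ into which $h^j$ decomposes. This proves (1).

    By the proof of proposition \ref{proposition:graded} the space $T^k_\CC$ is
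    stable under $g$, so it is spanned by eigenvectors $a$ of pure Hodge type.
    Such a class is primitive, so $\int_Xa\overline{a}h^{n-k}\neq0$ by the
    Hodge--Riemann relations. By \eqref{equation:additivity}
    \begin{equation}
      w(a)=\tfrac12\bigl(w(1)+w(a\overline{a})\bigr),
    \end{equation}
    and both weights on the right lie in $[-r,r]$ by (1).
  \end{proof}
\end{lemma}

\begin{theorem}
  \label{theorem:threefolds}
  If $\dim X\leq3$, then $\rho(\Phi^\HH)=\rho(\Phi^\NN)$ for every
  autoequivalence $\Phi$.

  \begin{proof}
    By lemma \ref{lemma:forms} the weights on $\HH^0$, $\HH^1=T^1$ and
    $\HH^2=T^2+\NS(X)_\QQ$ lie in $[-r,r]$. By duality so do the weights on
    $\HH^{2n}$, $\HH^{2n-1}$ and $\HH^{2n-2}$. This leaves only $\HH^3$ in the
    case $n=3$. Consider the subspace
    \begin{equation}
      B=\HH^1_\CC\cdot\HH^2_\CC\subset\HH^3_\CC,
    \end{equation}
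    which is stable under $g$ by proposition \ref{proposition:graded}(3).

    The orthogonal $B^\perp\subset\HH^3_\CC$ for the intersection pairing is
    spanned by eigenvectors $v$ of pure Hodge type. These are orthogonal to
    $h\HH^1$, and hence primitive. So $\int_Xv\overline{v}\neq0$, which forces
    $w(v)=0$. As $\HH^3_\CC/B$ is dual to $B^\perp$, all weights on this
    quotient vanish.

    The space $B$ is spanned by the non-zero products $ax$ and their complex
    conjugates, where $a\in\HH^{1,0}$ and $x\in\HH^2_\CC$ are eigenvectors. If
    $\overline{a}ax\neq0$, then \eqref{equation:additivity} gives
    \begin{equation}
      w(ax)=\tfrac12\bigl(w(x)+w(\overline{a}ax)\bigr).
    \end{equation}

    If $\overline{a}ax=0$, then $ax\in a\overline{a}\,\HH^1_\CC$ by lemma
    \ref{lemma:two-types}. So $w(ax)=w(a\overline{a}b)$ for an eigenvector
    $b\in\HH^1_\CC$ of pure type with $a\overline{a}b\neq0$. Replacing $b$ by
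    its conjugate if necessary, we may assume $b\in\HH^{1,0}$. Then $ab$ is a
    non-zero holomorphic $2$-form, so $a\overline{a}b\overline{b}\neq0$, and
    \begin{equation}
      w(ax)=\tfrac12\bigl(w(a\overline{a})+w(a\overline{a}b\overline{b})\bigr).
    \end{equation}

    In both cases $w(ax)$ is the average of a weight on $\HH^2$ and a weight on
    $\HH^4$, so it lies in $[-r,r]$.
  \end{proof}
\end{theorem}

Call $\Phi$ \emph{numerically trivial} if $\Phi^\NN=\id$.

\begin{corollary}
  \label{corollary:unipotent}
  If $\dim X\leq3$, then the image in $\GL(\HH)$ of the group of numerically
  trivial autoequivalences has a unipotent subgroup of finite index. In
  particular it is virtually nilpotent.

  \begin{proof}
    Autoequivalences preserve the lattice in $\HH$ given by topological
    K-theory, since their kernels act on it (cf.\
    \cite[\S2]{addington-thomas}). By theorem \ref{theorem:threefolds} and
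    Kronecker's theorem, the eigenvalues of a numerically trivial
    autoequivalence are roots of unity. If it acts trivially on the lattice
    modulo $3$, they all equal $1$. Now apply Kolchin's theorem.
  \end{proof}
\end{corollary}

In higher dimension, equality persists for two of the three kinds of factor in
the Beauville--Bogomolov decomposition. The hyperk\"ahler case is modelled on
Oguiso's computation for automorphisms \cite{oguiso}.

\begin{proposition}
  \label{proposition:abelian-hyperkaehler}
  If $X$ is an abelian or a hyperk\"ahler variety, then
  $\rho(\Phi^\HH)=\rho(\Phi^\NN)$ for every autoequivalence $\Phi$.

  \begin{proof}
    Let $X$ be abelian, and choose a basis $a_1,\ldots,a_n$ of $\HH^{1,0}$
    consisting of eigenvectors of $g$. The monomials $a_I\overline{a}_J$ form a
    basis of eigenvectors of $\HH_\CC$. The weight of $a_I\overline{a}_J$ is the
    average of those of $a_I\overline{a}_I$ and $a_J\overline{a}_J$, and these
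    lie in $[-r,r]$ by lemma \ref{lemma:forms}(1).

    Now let $X$ be hyperk\"ahler of dimension $2m$, and let
    $\widetilde{\HH}=\QQ\oplus\HH^2\oplus\QQ$ be its extended Mukai space. We
    use the following facts from \cite{looijenga-lunts,verbitsky,taelman}.
    \begin{enumerate}[label=(\alph*)]
      \item The Lie algebra $\mathfrak{g}\subset\End(\HH_\RR)$ generated by all
        Lefschetz triples is $\mathfrak{so}(\widetilde{\HH}_\RR)$. It preserves
        $Q$ and is normalised by $\Phi^\HH$.
      \item Its complexification contains the operators $\eta$ and $\eta'$ which
        act on $\HH^{p,q}$ by $(p+q)/2-m$ and by $p-m$.
      \item The subalgebra generated by $\HH^2$ is the space of harmonic tensors
        in $\mathrm{Sym}^m\widetilde{\HH}$, isometrically up to a scalar.
    \end{enumerate}

    Since $\mathfrak{g}$ is semisimple, conjugation by $g_\Phi$ equals
    $\exp(\operatorname{ad}\xi)$ for a semisimple $\xi\in\mathfrak{g}$ with real
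    eigenvalues. The operator $g_\Phi\exp(-\xi)$ commutes with $\mathfrak{g}$,
    so it is diagonalisable with positive eigenvalues and respects the Hodge and
    Lefschetz decompositions. It preserves $Q$, so the Hodge--Riemann relations
    show that it is the identity. Thus $g_\Phi=\exp(\xi)$.

    Like $\Phi^\HH$, the element $\xi$ commutes with the Hodge group. Hence it
    preserves the decomposition of $\widetilde{\HH}_\RR$ into $T^2_\RR$ and
    $\widetilde{\NN}=\RR\oplus\NS(X)_\RR\oplus\RR$. On $T^2_\RR$ it preserves a
    definite form, so it vanishes there. The form on $\widetilde{\NN}$ has Witt
    index at most $2$, so the non-zero eigenvalues of $\xi$ are among
    $\pm x,\pm y$ with $x\geq y\geq0$. It follows that $\xi$ is conjugate over
    $\CC$ to $(x-y)\eta+y\eta'$. Its eigenvalues on $\HH$ are therefore at most
    $mx$.

    If $x>0$, choose eigenvectors $e,f\in\widetilde{\NN}$ for $x$ and $-x$ which
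    pair non-trivially. They are isotropic, so $e^m$ and $f^m$ are harmonic
    tensors in $\mathrm{Sym}^m\widetilde{\NN}$. Such tensors lie in the
    subalgebra generated by $\NS(X)_\RR$. As $e^m$ and $f^m$ pair non-trivially,
    $e^m$ is non-zero in $\NN(X)_\RR$, and so $\log\rho(\Phi^\NN)\geq mx$.
  \end{proof}
\end{proposition}

\section{Constructing numerically trivial autoequivalences}
\label{section:constructions}
We now show that equality fails for the third kind of factor. Here a
\emph{Calabi--Yau variety} is a smooth projective variety with trivial canonical
bundle and $\mathrm{h}^{p,0}=0$ for $0<p<\dim X$. The plan is to find two
spherical functors whose images are orthogonal for the Euler form on algebraic
classes, but not on transcendental classes.

Let $\tau$ be the involution of $(\PP^1)^4$ which exchanges the first two
factors. Let $F\subset(\PP^1)^4$ be the zero locus of a general
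$\tau$-invariant form of degree $(2,2,2,2)$. The invariant forms have no base
points, so $F$ is smooth. It is a simply connected Calabi--Yau threefold by the
Lefschetz hyperplane theorem. The fixed locus of $\tau$ on $F$ is a non-empty
divisor, so $\tau$ acts by $-1$ on $\HH^0(F,\omega_F)$.

\begin{lemma}
  \label{lemma:line-bundles}
  The line bundles $L_1=\OO_F(1,0,0,0)$ and $L_2=\OO_F(5,4,-2,50)$ satisfy
  $\RHom(L_i,\tau^*L_i)=0$ for $i=1,2$, and
  \begin{equation}
    \begin{aligned}
      \chi(L_1,L_2)&=48, &\qquad \chi(L_1,\tau^*L_2)&=-48,\\
      \chi(L_2,L_1)&=-48, & \chi(L_2,\tau^*L_1)&=48.
    \end{aligned}
  \end{equation}

  \begin{proof}
    For both values of $i$ we have
    $L_i^{-1}\otimes\tau^*L_i=\OO_F(-1,1,0,0)$. This sheaf is resolved by the
    line bundles $\OO(-3,-1,-2,-2)$ and $\OO(-1,1,0,0)$ on $(\PP^1)^4$, which
    have no cohomology. The same kind of resolution gives
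    \begin{equation}
      \chi\bigl(\OO_F(d_1,\ldots,d_4)\bigr)=\prod_j(d_j+1)-\prod_j(d_j-1).
    \end{equation}
    For $(4,4,-2,50)$ this is $-1275+1323=48$, and for $(3,5,-2,50)$ it is
    $-1224+1176=-48$. The other two values follow because the Euler form of $F$
    is antisymmetric and $\tau$-invariant.
  \end{proof}
\end{lemma}

Fix $n\geq4$ and put $m=n-3$. Let $Z\to\PP^m$ be the double cover branched along
a smooth hypersurface of degree $2m+2$, with covering involution $\iota$. For
$n=4$ this is an elliptic curve. Then $Z$ is Calabi--Yau, and $\iota$ acts by
$-1$ on $\HH^0(Z,\omega_Z)$. The anti-invariant subspace
\begin{equation}
  V\subset\HH^*(Z,\QQ)
\end{equation}
lies in degree $m$, and $V_\CC$ contains $\HH^{m,0}(Z)$.

We require that $V$ contains no non-zero Hodge class. For odd $m$ this is
automatic. For even $m$ we take the branch locus very general and use the
Noether--Lefschetz argument: the Hodge classes in $V$ then span a proper
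monodromy invariant subspace, while the monodromy representation on $V$ is
irreducible (see \cite{carlson-toledo}). In either case $\iota^*$ is the
identity on the algebraic classes of $Z$.

The group $\Gamma=\ZZ/2$ acts on $F\times Z$ by $(\tau,\iota)$. It preserves the
volume form, and its fixed locus is smooth of pure codimension $2$. Let
\begin{equation}
  \label{equation:variety}
  X\to(F\times Z)/\Gamma
\end{equation}
be the blow-up of the singular locus, which is a crepant resolution. This is the
Borcea--Voisin construction, in the generality of \cite{cynk-hulek}. The only
invariant holomorphic forms on $F\times Z$ have degree $0$ or $n$, so $X$ is
Calabi--Yau. The orbifold fundamental group of $(F\times Z)/\Gamma$ is $\Gamma$
for $m\geq2$ and $\ZZ^2\rtimes\Gamma$ for $m=1$. It is generated by elements
with fixed points, so the quotient is simply connected \cite{armstrong}. The
fibres of \eqref{equation:variety} are points and projective lines, so $X$ is
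simply connected too.

\begin{theorem}
  \label{theorem:counterexample}
  Let $X$ be the Calabi--Yau $n$-fold \eqref{equation:variety}. There are
  autoequivalences $T_1,T_2$ of $\Db(X)$ with the following properties.
  \begin{enumerate}
    \item They generate a free group of rank $2$, which acts faithfully on
      $\HH^*(X,\QQ)$.
    \item The commutator subgroup acts trivially on $\NN(X)$. If $n$ is even, it
      acts trivially on the whole even cohomology of $X$.
    \item The commutator $\Phi=T_1T_2T_1^{-1}T_2^{-1}$ satisfies
      $\rho(\Phi^\HH)>96^4$.
  \end{enumerate}

  \begin{proof}
    The fibres of \eqref{equation:variety} have dimension at most $1$, so the
    McKay correspondence \cite{bkr} identifies $\Db(X)$ with the
    $\Gamma$-equivariant derived category of $F\times Z$. Using induction from
    the trivial subgroup, define Fourier--Mukai functors
    \begin{equation}
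      S_i\colon\Db(Z)\to\Db(X):
      M\mapsto(L_i\boxtimes M)\oplus(\tau^*L_i\boxtimes\iota^*M).
    \end{equation}
    The right adjoint $R_i$ forgets the equivariant structure, tensors with
    $L_i^{-1}$, and pushes forward to $Z$. Hence, on the level of kernels,
    \begin{equation}
      \label{equation:composition}
      R_iS_j\cong\bigl(\RHom(L_i,L_j)\otimes\id\bigr)
      \oplus\bigl(\RHom(L_i,\tau^*L_j)\otimes\iota^*\bigr).
    \end{equation}

    By lemma \ref{lemma:line-bundles} we get $R_iS_i\cong\id\oplus[-3]$, and the
    unit is the inclusion of the first summand. So its cone is $[-3]$. The Serre
    functors of $X$ and $Z$ are $[n]$ and $[n-3]$, so the left adjoint of $S_i$
    is $R_i[3]$. By theorem \ref{theorem:spherical} the cone $T_i$ of
    $S_iR_i\to\id$ is an autoequivalence.

    Write $s_i,r_i,t_i$ for the maps induced on rational cohomology. Then
    $t_i=1-s_ir_i$. By \eqref{equation:composition} and lemma
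    \ref{lemma:line-bundles},
    \begin{equation}
      \label{equation:gram}
      r_1s_1=r_2s_2=0,\qquad
      r_1s_2=48(1-\iota^*),\qquad
      r_2s_1=-48(1-\iota^*).
    \end{equation}
    It follows that
    \begin{equation}
      t_1t_2-t_2t_1
      =48\bigl(s_1(1-\iota^*)r_2+s_2(1-\iota^*)r_1\bigr).
    \end{equation}
    The maps $r_i$ send algebraic classes to algebraic classes, on which
    $\iota^*$ is the identity. So $t_1$ and $t_2$ commute on $A$, and hence on
    $\NN(X)$. If $n$ is even then $m$ is odd, so $\iota^*$ is the identity on
    all even cohomology of $Z$, and $t_1,t_2$ commute on the even cohomology of
    $X$. This proves (2).

    On $V$ we have $r_1s_2=96$ and $r_2s_1=-96$. Together with
    \eqref{equation:gram} this shows that
    \begin{equation}
      (s_1,s_2)\colon V\oplus V\to\HH^*(X,\QQ)
    \end{equation}
    is injective, and that $t_1$ and $t_2$ act on its image by the matrices
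    \begin{equation}
      \begin{pmatrix}1&-96\\0&1\end{pmatrix},\qquad
      \begin{pmatrix}1&0\\96&1\end{pmatrix}.
    \end{equation}
    These generate a free group by the ping-pong lemma, which proves (1). Their
    commutator has determinant $1$ and trace $2+96^4$, which proves (3).
  \end{proof}
\end{theorem}

\begin{remark}
  For $n=4$ the subspace on which the free group acts lies in
  $\HH^3\oplus\HH^5$. The Euler form is hyperbolic there, and $X$ has no
  holomorphic forms of odd degree. So neither of the two arguments of section
  \ref{section:bounds} applies to it. The theorem also shows that corollary
  \ref{corollary:unipotent} fails in every dimension at least $4$.
\end{remark}

We do not know the answers to the following questions.
\begin{enumerate}[label=(Q\arabic*)]
  \item Is the group in corollary \ref{corollary:unipotent} always finite?
  \item On a fourfold, is the spectral radius on the even cohomology always
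    equal to $\rho(\Phi^\NN)$?
  \item Can \eqref{equation:inequality} be strict on a rational variety?
\end{enumerate}

\end{document}
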